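\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfk}{\boldsymbol{k}}
\newcommand{\bfell}{\boldsymbol{\ell}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\bfn}{\boldsymbol{n}}
\newcommand{\bfE}{\boldsymbol{E}}
\newcommand{\bfF}{\boldsymbol{F}}
\newcommand{\bfT}{\boldsymbol{T}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Mod}{\mathrm{Mod}}
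\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\sqbinom}[2]{\left[ \begin{matrix} #1 \\ #2 \end{matrix} \right]}

\begin{document}

\title[Integrality via Finite Differences]{Integrality of Non-Semisimple Quantum Representations via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 De Renzi and Martel proved that, when $\zeta$ has odd prime order, the projective representations of mapping class groups coming from the small quantum group $\fraku_\zeta \fsl_2$ preserve explicit $\Z[\zeta]$-lattices. We give a short algebraic proof of their theorem, by showing that these lattices are, up to a scalar, rings defined by congruences on finite differences.
\end{abstract}

\maketitle

\section{Introduction}

At roots of unity of odd prime order, Witten--Reshetikhin--Turaev invariants of $3$-manifolds are cyclotomic integers \cite{Mu95,MR97}, and the accompanying representations of mapping class groups preserve lattices with explicit bases \cite{GMv04,GM07}. The work of Hennings \cite{H96}, Kerler \cite{K95}, and Lyubashenko \cite{L95} produces a second, non-semisimple family of representations, known as \textit{HKL representations}. Chen and Kerler \cite{CK13} obtained integrality results for those that come from quantum doubles. The case of the small quantum group of $\fsl_2$ was settled by De Renzi and Martel \cite{DM24}, by means of their homological model \cite{DM22}. Here we derive their theorem directly from the Hopf algebra structure.

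\subsection{Main result}

Throughout the paper, $r$ is an odd prime, and
\begin{align*}
 \zeta &:= e^{2 \pi i/r}, & h &:= 1-\zeta, & s &:= \frac{r-1}{2}.
\end{align*}
We write $\fraku_\zeta^\Q$ for the small quantum group of $\fsl_2$ over $\Q(\zeta)$, and $\fraku_\zeta^\Z$ for its integral form, see Section~\ref{S:sl2} for definitions and notation. For $g \geqs 0$, the mapping class group $\Mod(\varSigma_g)$ of a genus $g$ surface with one boundary component acts projectively on $U_g := (\fraku_\zeta^\Q)^{\otimes g}$, by intertwiners for the adjoint action. Following \cite[Section~9]{DM24}, let us set
\begin{equation}\label{E:T}
 T_m := \sum_{k=0}^m (-1)^{m-k} \zeta^{(m-k)(m-1)} \sqbinom{m}{k}_\zeta 1_k
\end{equation}
for $0 \leqs m \leqs r-1$, and let us consider the basis of $U_g$ formed by the vectors
\begin{equation}\label{E:basis}
 h^{-\lfloor |\bfm|/2 \rfloor} E^{\ell_1} T_{m_1} F^{(n_1)} \otimes \ldots \otimes E^{\ell_g} T_{m_g} F^{(n_g)}
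\end{equation}
for $\bfell,\bfm,\bfn \in \{ 0,\ldots,r-1 \}^g$, where $|\bfm| := m_1 + \ldots + m_g$.

\begin{theorem}[{\cite[Theorem~1.1]{DM24}}]\label{T:main}
 The $\Z[\zeta]$-span $U'_g$ of the basis \eqref{E:basis} is preserved by $\fraku_\zeta^\Z$, and the projective action of every mapping class has a representative that maps $U'_g$ onto itself. Hence, the HKL representation restricts to a homomorphism
 \[
  \rho^\Z_{g,r} : \Mod(\varSigma_g) \to \PGL_{\fraku_\zeta^\Z}(U'_g).
 \]
\end{theorem}

The target is the group of $\fraku_\zeta^\Z$-linear automorphisms of $U'_g$, modulo $\Z[\zeta]^\times$.

\subsection{Strategy of the proof}

The original proof has three stages. It realizes $U_g$ inside the twisted homology of configuration spaces, which moves the problem to a Schr\"odinger representation. It then computes the matrices of Dehn twists in a triangular basis. Finally, it establishes divisibility properties for three families of $q$-binomial sums appearing in these matrices. We need none of these stages.

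Our starting point is that $h^{gs} U'_g$ is a \textit{subring} of $U_g$. It is generated by the copies of $E$ and $F$, together with those elements of the Cartan subalgebra which, viewed as functions on $(\Z/r\Z)^g$, have all their finite differences of order $d$ divisible by $h^{\lceil d/2 \rceil}$, for every $d$. This description shows at once that these rings contain the ribbon element, and that they are respected by the coproduct and by the integral. Dehn twists are built from these ingredients, so we never have to expand them in the basis \eqref{E:basis}.

The theorem and the basis are due to De Renzi and Martel, whose rescaling by powers of $h$ was inspired by \cite{GMv04}. Expanding in powers of $h$ in order to cancel a Gauss sum is a classical technique for closed $3$-manifolds, see \cite{Mu95,MR97} and \cite[Section~4]{Le03}. Deducing integrality from a subalgebra that is stable under Hopf algebra operations is the method of \cite{CK13} and of Habiro and L\^e \cite{HL16}. Our rings of functions resemble Barnes--Wall lattices, which are preserved by Clifford groups at the prime $2$, see \cite{NRS01}; for integral bases of Weil representations, see also \cite{Z21}. What we add is the description of $U'_g$ by finite differences, and the proof that results from it.

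\subsection{Structure of the paper}

Sections~\ref{S:HKL} and \ref{S:sl2} contain the definitions. In Section~\ref{S:differences}, we introduce the rings of functions, and in Section~\ref{S:basis} we relate them to $U'_g$. Theorem~\ref{T:main} is proved in Section~\ref{S:main}.

\section{HKL representations}\label{S:HKL}

Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra with antipode $S$, ribbon element $\vartheta$, and coproduct $\Delta(x) = x_{(1)} \otimes x_{(2)}$. Let $\lambda \in H^*$ be a non-zero left integral, so that $\lambda(x_{(2)}) x_{(1)} = \lambda(x) 1$. The adjoint action on $H^{\otimes g}$ is
\begin{equation}\label{E:adjoint}
 x \triangleright (y_1 \otimes \ldots \otimes y_g) = x_{(1)} y_1 S(x_{(2)}) \otimes \ldots \otimes x_{(2g-1)} y_g S(x_{(2g)}).
\end{equation}
For $x,y,z \in H$, let us set
\begin{align*}
 B(x) &:= \lambda(\vartheta_{(2)} x) S(\vartheta_{(1)}), &
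 \varGamma(z)(x \otimes y) &:= x S(z_{(1)}) \otimes z_{(2)} y.
\end{align*}
A subscript $j$ on an element of $H$, or on a map defined on $H$, places it in the $j$th tensor factor, while $\varGamma_k(z)$ stands for $\varGamma(z)$ applied to the factors $k$ and $k+1$.

The group $\Mod(\varSigma_g)$ is generated by the Lickorish twists $\tau_{\alpha_j}$, $\tau_{\beta_j}$, $\tau_{\gamma_k}$ for $1 \leqs j \leqs g$ and $1 \leqs k \leqs g-1$, see \cite[Section~4.4]{FM12}. The HKL representation \cite[Section~4]{L95} is the projective action of $\Mod(\varSigma_g)$ on $H^{\otimes g}$ by $H$-linear automorphisms in which
\begin{align}\label{E:twists}
 \tau_{\alpha_j} \cdot x &\propto \vartheta_j^{-1} x, &
 \tau_{\beta_j} \cdot x &\propto B_j(x), &
 \tau_{\gamma_k} \cdot x &\propto \varGamma_k(\vartheta^{-1})(x).
\end{align}
These are the formulas of \cite[Proposition~4.2]{DM22}, which serve as the definition in \cite{DM24}. Being projective, they do not depend on the normalization of $\lambda$.

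Notice that $z \mapsto \varGamma(z)$ is an algebra homomorphism, because $S$ reverses products. Notice also that the defining property of $\lambda$, applied to $\vartheta_{(2)} x$, gives
\begin{equation}\label{E:B}
 B(x) = S(\vartheta_{(1)}) \vartheta_{(2)} x_{(1)} \lambda(\vartheta_{(3)} x_{(2)}) = x_{(1)} \lambda(\vartheta x_{(2)}).
\end{equation}

\section{Small quantum \texorpdfstring{$\fsl_2$}{sl(2)}}\label{S:sl2}

If $r \nmid i$, then $1-\zeta^i$ is a unit multiple of $h$ in $\Z[\zeta]$. Consequently, $r = \prod_{i=1}^{r-1} (1-\zeta^i)$ is a unit multiple of $h^{2s}$, and $[k]_\zeta := (\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$ is a unit for $0 < k < r$. Quantum factorials and binomials are formed from the $[k]_\zeta$ as usual.

From now on, $H = \fraku_\zeta^\Q$ is the Hopf algebra over $\Q(\zeta)$ generated by $E$, $F$, $K$, with
\begin{gather*}
 E^r = F^r = 0, \quad K^r = 1, \quad KE = \zeta^2 EK, \quad KF = \zeta^{-2} FK, \quad [E,F] = K - K^{-1}, \\
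 \Delta(E) = E \otimes K + 1 \otimes E, \quad \Delta(F) = F \otimes 1 + K^{-1} \otimes F, \quad \Delta(K) = K \otimes K, \\
 S(E) = -EK^{-1}, \quad S(F) = -KF, \quad S(K) = K^{-1}.
\end{gather*}
Our $F$ is denoted $F^{(1)}$ in \cite{DM24}. The monomials $E^\ell F^n K^c$ with $0 \leqs \ell,n,c \leqs r-1$ form a basis. We set $F^{(n)} := F^n/[n]_\zeta!$, and we denote by
\[
 1_m := \frac{1}{r} \sum_{c=0}^{r-1} \zeta^{2mc} K^c, \qquad m \in \Z/r\Z,
\]
the orthogonal idempotents satisfying $K 1_m = \zeta^{-2m} 1_m$. The integral form $\fraku_\zeta^\Z$ is the $\Z[\zeta]$-algebra generated by $E$, $F$, and the $1_m$. The Hopf algebra $H$ is factorizable and ribbon \cite[Appendix~A]{L95}. In the conventions of \cite[Section~3]{DM24}, we have
\begin{gather}
 \vartheta^{\pm 1} = \sum_{n,m=0}^{r-1} (\mp 1)^n \zeta^{\mp \left( \frac{(n+3)n}{2} + 2(n+m+1)m \right)} E^n F^{(n)} 1_m, \label{E:ribbon} \\
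 \lambda(E^\ell F^{(n)} 1_m) = h^{-s} \zeta^{-2m} \delta_{\ell,r-1} \delta_{n,r-1}, \label{E:integral}
\end{gather}
except that we normalize $\lambda$ with $h^{-s}$ in place of $1/\sqrt{r}$.

Bold letters denote tensor products, as in $\bfE^{\bfell} = E^{\ell_1} \otimes \ldots \otimes E^{\ell_g}$. We identify a function $f : (\Z/r\Z)^g \to \Q(\zeta)$ with the element $\sum_{\bfm} f(\bfm) \bfone_{\bfm}$ of $U_g$, so that functions are multiplied pointwise. Let $X_j$ be the shift operator
\[
 (X_j f)(\bfm) := f(m_1,\ldots,m_j-1,\ldots,m_g).
\]
The defining relations give $1_m E = E 1_{m+1}$ and $1_m F = F 1_{m-1}$, that is,
\begin{align}\label{E:commutation}
 f E_j &= E_j (X_j f), & f F_j &= F_j (X_j^{-1} f).
\end{align}
For a function $f$ of one variable, we also have
\begin{align}\label{E:Cartan}
 \Delta(f)(m,m') &= f(m+m'), & S(f)(m) &= f(-m),
\end{align}
as can be checked on powers of $K$.

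\section{Finite differences}\label{S:differences}

Let $C_g$ be the ring of functions $(\Z/r\Z)^g \to \Z[\zeta]$. The polynomial ring $\Z[\zeta][X_1,\ldots,X_g]$ acts on it, and we denote by $I$ the ideal generated by $h$ and by the difference operators $\partial_j := X_j - 1$. It contains $X_j - \zeta^i$ for all $i$ and $j$. We define
\begin{equation}\label{E:A}
 A_g := \{ f \in C_g \mid I^d f \subset h^{\lceil d/2 \rceil} C_g \text{ for every } d \geqs 0 \}.
\end{equation}
In particular, $A_0 = \Z[\zeta]$. The ideal $I^d$ is generated by the elements $h^{d-|\bfa|} \partial^{\bfa}$ with $|\bfa| \leqs d$, where $\partial^{\bfa} := \partial_1^{a_1} \cdots \partial_g^{a_g}$. Therefore, $f \in A_g$ if and only if
\begin{equation}\label{E:criterion}
 \partial^{\bfa} f \in h^{\lceil |\bfa|/2 \rceil} C_g \quad \text{for every } \bfa \in \N^g.
\end{equation}
Since $\lceil (d+e)/2 \rceil \geqs \lfloor d/2 \rfloor + \lceil e/2 \rceil$, the definition also gives
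\begin{equation}\label{E:gain}
 I^d A_g \subset h^{\lfloor d/2 \rfloor} A_g.
\end{equation}
Taking $d=0$, we see that $A_g$ is stable under $X_j$ and under $X_j^{-1} = X_j^{r-1}$.

A \textit{Gaussian} is a function $\bfm \mapsto \zeta^{Q(\bfm)}$, where $Q$ is a polynomial of degree at most $2$ with integer coefficients. For instance, $K_j$ is a Gaussian.

\begin{lemma}\label{L:A}
 The modules $A_g$ have the following properties.
 \begin{enumerate}
  \item[$(i)$] $A_g$ is closed under products.
  \item[$(ii)$] $A_g$ contains all Gaussians.
  \item[$(iii)$] If $f \in A_g$, then $\Delta_j(f) \in A_{g+1}$.
  \item[$(iv)$] If $f \in A_{g+1}$, then $h^{-s} \sum_{m_j \in \Z/r\Z} f(\bfm)$, as a function of the other $g$ variables, belongs to $A_g$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 $(i)$ By the Leibniz rule $\partial_j(ff') = (\partial_j f)(X_j f') + f (\partial_j f')$, the function $\partial^{\bfa}(ff')$ is a sum of products of $\partial^{\bfb} f$ with a shift of $\partial^{\bfa-\bfb} f'$. Now use \eqref{E:criterion}, together with $\lceil d/2 \rceil + \lceil e/2 \rceil \geqs \lceil (d+e)/2 \rceil$.

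 $(ii)$ Let $|\bfa| > 0$ and $k := \lceil |\bfa|/2 \rceil$. For every $\bfm \in \Z^g$, the binomial series gives
 \[
  \zeta^{Q(\bfm)} = (1-h)^{Q(\bfm)} \equiv \sum_{i=0}^{k-1} \binom{Q(\bfm)}{i} (-h)^i \pmod{h^k}.
 \]
 The right-hand side is a polynomial in $\bfm$ of degree at most $2k-2 < |\bfa|$, so it is annihilated by $\partial^{\bfa}$. This proves \eqref{E:criterion}.

 $(iii)$ By \eqref{E:Cartan}, we have $\partial^{\bfa} \Delta_j(f) = \Delta_j(\partial^{\bfb} f)$, where $\bfb$ is obtained from $\bfa$ by replacing the two entries $a_j,a_{j+1}$ with their sum. Since $|\bfb| = |\bfa|$, condition \eqref{E:criterion} is preserved.

 $(iv)$ Summation over $m_j$ is the operator
 \[
  1 + X_j + \ldots + X_j^{r-1} = \prod_{i=1}^{r-1} (X_j - \zeta^i) \in I^{2s}.
 \]
 By \eqref{E:gain}, it sends $f$ to a function in $h^s A_{g+1}$, which does not depend on $m_j$.
\end{proof}

In particular, we recover a classical fact about Gauss sums.

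\begin{corollary}\label{C:Gauss}
 If $a,b,c \in \Z$ and $r \nmid a$, then $u := h^{-s} \sum_{m=0}^{r-1} \zeta^{am^2+bm+c}$ is a unit of $\Z[\zeta]$.
\end{corollary}

\begin{proof}
 We have $u \in \Z[\zeta]$ by Lemma~\ref{L:A}.$(ii)$ and $(iv)$. A quadratic Gauss sum has absolute value $\sqrt{r}$, so $u \bar{u} = r/(h \bar{h})^s$, which is a unit.
\end{proof}

\section{Integral basis}\label{S:basis}

In this section, we recognize the basis \eqref{E:basis} in terms of $A_g$.

\begin{proposition}\label{P:basis}
 The functions $h^{gs - \lfloor |\bfm|/2 \rfloor} \bfT_{\bfm}$, for $\bfm \in \{ 0,\ldots,r-1 \}^g$, form a $\Z[\zeta]$-basis of $A_g$.
\end{proposition}

\begin{proof}
 For $0 \leqs m \leqs r-1$, let us set
 \begin{align*}
  p_m(X) &:= \prod_{0 \leqs i < m} (X - \zeta^{2i}), &
  q_m(X) &:= \prod_{m < i < r} (X - \zeta^{2i}),
 \end{align*}
 so that
 \begin{align*}
  p_{\bfm} &:= \prod_{j=1}^g p_{m_j}(X_j) \in I^{|\bfm|}, &
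  q_{\bfm} &:= \prod_{j=1}^g q_{m_j}(X_j) \in I^{2gs-|\bfm|}.
 \end{align*}
 Since $X^k 1_0 = 1_k$, the $q$-binomial theorem turns \eqref{E:T} into $T_m = p_m(X) 1_0$. Thus $\bfT_{\bfm} = p_{\bfm} \bfone_{\bfzero}$, and these functions form a basis of $C_g$, because $p_m$ is monic of degree $m$.

 The function
 \[
  \bfn \mapsto \prod_{j=1}^g \prod_{i=1}^s \left( \zeta^{n_j^2} - \zeta^{i^2} \right)
 \]
 belongs to $A_g$, by Lemma~\ref{L:A}.$(i)$ and $(ii)$. It vanishes unless $\bfn = \bfzero$, where its value is a unit multiple of $h^{gs}$. Hence $h^{gs} \bfone_{\bfzero} \in A_g$. Applying $p_{\bfm}$ and using \eqref{E:gain}, we find $h^{gs - \lfloor |\bfm|/2 \rfloor} \bfT_{\bfm} \in A_g$.

 Conversely, let $f = \sum_{\bfk} c_{\bfk} \bfT_{\bfk} \in A_g$. If $k > m$, then $q_m p_k$ is divisible by $X^r-1$, while if $k \leqs m$, it is monic of degree $r-1-m+k$. The value of the function $q_m(X) T_k$ at $r-1$ is therefore $\delta_{k,m}$, and so
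 \[
  c_{\bfm} = (q_{\bfm} f)(r-1,\ldots,r-1).
 \]
 By \eqref{E:A}, this is divisible by $h^{\lceil (2gs-|\bfm|)/2 \rceil} = h^{gs - \lfloor |\bfm|/2 \rfloor}$.
\end{proof}

Proposition~\ref{P:basis} gives
\begin{equation}\label{E:W}
 W_g := h^{gs} U'_g = \bigoplus_{\bfell,\bfn} \bfE^{\bfell} A_g \bfF^{(\bfn)} = \bigoplus_{\bfell,\bfn} \bfE^{\bfell} \bfF^{\bfn} A_g,
\end{equation}
where the last equality holds by \eqref{E:commutation}, since $A_g$ is stable under shifts and $[n]_\zeta!$ is a unit for $n < r$.

\section{Main theorem}\label{S:main}

Let $P \subset H$ be the $\Z[\zeta]$-algebra generated by $E$, $F$, and $K$. It is spanned by the monomials $E^\ell F^n K^c$, and it satisfies $\Delta(P) \subset P \otimes P$ and $S(P) \subset P$.

\begin{lemma}\label{L:W}
 The lattice $W_g$ is a subring of $U_g$ containing $P^{\otimes g}$ and all the $\vartheta_j^{\pm 1}$. Furthermore, $\Delta_j(W_g) \subset W_{g+1}$ and $\lambda_j(W_{g+1}) \subset W_g$.
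\end{lemma}

\begin{proof}
 The ring $A_g$ contains every $K_j$, so \eqref{E:W} reads $W_g = P^{\otimes g} A_g$. This is a ring, because $A_g P^{\otimes g} \subset P^{\otimes g} A_g$ by \eqref{E:commutation}. It contains $\vartheta_j^{\pm 1}$ because, by \eqref{E:ribbon},
 \begin{equation}\label{E:shape}
  \vartheta^{\pm 1} \text{ is a sum of products } a \varphi, \text{ with } a \in P \text{ and } \varphi \text{ a Gaussian.}
 \end{equation}
 The algebra homomorphism $\Delta_j$ sends $P^{\otimes g}$ into $P^{\otimes (g+1)}$, and it sends $A_g$ into $A_{g+1}$ by Lemma~\ref{L:A}.$(iii)$. Finally, let $f \in A_{g+1}$. By \eqref{E:integral}, the map $\lambda_j$ annihilates $\bfE^{\bfell} \bfF^{(\bfn)} f$ unless $\ell_j = n_j = r-1$. In that case, it deletes the $j$th factor of $\bfE^{\bfell} \bfF^{(\bfn)}$ and replaces $f$ with $h^{-s} \sum_{m_j} \zeta^{-2m_j} f(\bfm)$, which lies in $A_g$ by Lemma~\ref{L:A}.$(i)$, $(ii)$, and $(iv)$.
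\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 The case $g=0$ is trivial, so let $g \geqs 1$. We can replace $U'_g$ with its scalar multiple $W_g$.

 \textit{The quantum group.} By \eqref{E:adjoint}, an element of $P$ acts as a sum of maps $y \mapsto ayb$ with $a,b \in P^{\otimes g}$, so it preserves the ring $W_g$. This takes care of $E$ and $F$. The element $K$ acts on $\bfE^{\bfell} \bfF^{\bfn} A_g$ by the scalar $\zeta^{2(|\bfell|-|\bfn|)}$, so every $1_m$ acts on this summand by $0$ or $1$. Hence $\fraku_\zeta^\Z$ preserves $W_g$.

 \textit{The twists $\tau_{\alpha_j}$.} Multiplication by $\vartheta_j^{-1}$ is an automorphism of $W_g$, by Lemma~\ref{L:W}.

 \textit{The twists $\tau_{\gamma_k}$.} If $a \in P$, then $\varGamma_k(a)$ preserves $W_g$, since it is again a sum of two-sided multiplications by elements of $P^{\otimes g}$. If $\varphi$ is a Gaussian in one variable, then \eqref{E:Cartan} gives $(S \otimes \id)\Delta(\varphi) = \sum_{m,m'} \varphi(m'-m) 1_m \otimes 1_{m'}$. By \eqref{E:commutation}, it follows that $\varGamma_k(\varphi)$ sends $\bfE^{\bfell} \bfF^{\bfn} f$ to $\bfE^{\bfell} \bfF^{\bfn} f \psi$, where
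 \[
  \psi(\bfm) = \varphi(m_{k+1} - m_k - \ell_{k+1} + n_{k+1})
 \]
 is a Gaussian. Thus $\varGamma_k(\varphi)$ preserves $W_g$ too. Since $\varGamma_k$ is an algebra homomorphism, \eqref{E:shape} shows that the mutually inverse maps $\varGamma_k(\vartheta^{\pm 1})$ both preserve $W_g$.

 \textit{The twists $\tau_{\beta_j}$.} By \eqref{E:B}, we have $B_j(x) = \lambda_{j+1}(\vartheta_{j+1} \Delta_j(x))$, so $B_j(W_g) \subset W_g$ by Lemma~\ref{L:W}. To obtain equality, it suffices to check that $\det B$ is a unit of $\Z[\zeta]$. We have
 \[
  \Delta(E^\ell F^n K^c) = E^\ell F^n K^c \otimes K^{\ell+c} + \ldots,
 \]
 where the first factors of the omitted terms are monomials $E^{\ell'} F^{n'} K^{c'}$ with $\ell'+n' < \ell+n$. By \eqref{E:B}, the matrix of $B$ in the monomial basis, ordered by $\ell+n$, is triangular, with diagonal entries $\lambda(\vartheta K^{\ell+c})$. These are units by Corollary~\ref{C:Gauss}, because \eqref{E:ribbon} and \eqref{E:integral} give
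 \[
  \lambda(\vartheta K^t) = h^{-s} \sum_{m=0}^{r-1} \zeta^{1-2m^2-2(t+1)m}
 \]
 for every $t \in \Z$.

 All the operators in \eqref{E:twists} thus restrict to automorphisms of $W_g$, and hence of $U'_g$. Every mapping class is then represented by an $H$-linear map sending $U'_g$ onto itself. Two such representatives differ by a scalar $c$ with $c U'_g = U'_g$, which is a unit of $\Z[\zeta]$. This defines the homomorphism $\rho^\Z_{g,r}$.
\end{proof}

\begin{remark}
 The companion statements \cite[Theorem~9.1 \& Corollary~9.3]{DM24} follow in the same way. Let us identify the basis vector $\boldsymbol{v}_{\bfn}$ of the Schr\"odinger representation in \cite[Section~5]{DM24} with $\bfone_{\bfn}$. The lattice denoted there by $V'_g$ becomes $h^{-gs} A_g$, by Proposition~\ref{P:basis}. The generators of the Heisenberg group, the twists $\tau_{\alpha_j}$ and $\tau_{\gamma_k}$, and their inverses all act, up to sign, by shifts or by multiplication with Gaussians. The twist $\tau_{\beta_j}$ acts, up to a unit, by
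 \[
  f \mapsto h^{-s} \sum_{\ell=0}^{r-1} \zeta^{-2\ell(\ell-1)} f(m_1,\ldots,m_j+\ell,\ldots,m_g).
 \]
 This operator preserves $A_g$ by Lemma~\ref{L:A}, and its eigenvalues, which can be read off on characters, are units by Corollary~\ref{C:Gauss}. Finally, the isomorphism $\Phi_g$ of \cite[Section~6]{DM24} acts on the Schr\"odinger coefficient of each basis homology class by reversing the order of the variables and multiplying by a Gaussian. Both operations are automorphisms of $A_g$, so $\Phi_g$ maps the homological lattice onto $U'_g$.
\end{remark}

\end{document}
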